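\documentclass[11pt]{article}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}

\title{Multiple choosability, one color at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

Give each vertex $v$ of a finite graph $G=(V,E)$ a list $S(v)$ of colors. We call $G$ {\em $(a:b)$-choosable} if, whenever all the lists have size $a$, one can select a $b$-element set $C(v) \subseteq S(v)$ at each vertex so that adjacent vertices get disjoint sets. We abbreviate $(a:1)$-choosable to {\em $a$-choosable}, and write $ch_k(G)$ for the least $a$ for which $G$ is $(a:k)$-choosable.

Erd\H{o}s, Rubin and Taylor~\cite{ERT} asked whether $(a:b)$-choosability implies $(am:bm)$-choosability. Gutner~\cite[Theorem 1.16]{G} settled the first case: $2$-choosable graphs are $(4:2)$-choosable. This is the hardest of the main results of his thesis, and our purpose is to give it a short proof. The proof works for every $m$, so it also yields the extension due to Tuza and Voigt~\cite{TV} (see also Ferneyhough~\cite{F}).
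\begin{theo}
\label{main}
For every $m \geq 1$, all $2$-choosable graphs are $(2m:m)$-choosable.
\end{theo}
The corresponding statement is false for $4$-choosable graphs~\cite{DHS} and for $3$-choosable graphs~\cite{GX}.

Let $\Theta_{a,b,c}$ be the union of three internally disjoint paths, with $a$, $b$ and $c$ edges, between the same two vertices. Removing vertices of degree $1$ from a graph, one by one and for as long as possible, leaves its {\em core}. As in~\cite{G}, the starting point is the following classical result of~\cite{ERT}. It concerns only ordinary list coloring, and it is the only result quoted in our proof.
\begin{theo}
\label{core}
The core of a connected $2$-choosable graph is $K_1$, $C_{2p+2}$ or $\Theta_{2,2,2p}$, for some $p \geq 1$.
\end{theo}

The difficulty lies in $\Theta_{2,2,2p}$. For $m=2$, the argument in~\cite{G} takes ten lemmas, which classify the compatible pairs of $2$-sets on a $4$-cycle and on a path. Meng, Puleo and Zhu~\cite{MPZ} treat $m=2$ for the larger family $\Theta_{2,2q,2p}$. They use a criterion for coloring a path, a formula for the damage done to it by precolored neighbors, a count of blocked precolorings and an analysis of an exceptional configuration. Xu and Zhu~\cite{XZ1} extend this to even $m$ by means of an inequality for binomial sums and an induction that removes colors of small damage. (We have not consulted the proofs in the eight-page paper~\cite{TV} and in the thesis~\cite{F}.)

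Our proof has a single lemma. It says that all the vertices on one side of $\Theta_{2,2,2p}$ can take one color each, at a cost of at most one color to each vertex on the other side. Repeating this $m$ times proves the theorem. Two ingredients are borrowed. The numbering of the lists along a path is the ``valid sequence'' of~\cite{G}, and the removal of cheap colors was suggested by the induction in~\cite{XZ1}. For lists of size $2$, the lemma is the $2$-choosability of $\Theta_{2,2,2p}$, proved in~\cite{ERT}.

The other two leading results of~\cite{G} are upper bounds for $ch_k(G)$. We derive both from a second lemma, which is independent of the first. Logarithms are natural.
\begin{theo}
\label{bound}
A graph $G$ with $n$ vertices and chromatic number $r$ satisfies, for all $k \geq 1$,
$$
ch_k(G) \leq 2r(k+\log \frac{n}{r}).
$$
\end{theo}
For complete multipartite graphs this is~\cite[Theorem 1.3]{G}, with $2$ in place of $948$. The proof there, which extends Alon's result for $k=1$~\cite{A1}, halves the family of vertex classes recursively and controls the accumulated errors. We need no recursion. For finer estimates when $k=1$, see~\cite{A2}.
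\begin{theo}
\label{large}
For a fixed graph $G$ and a fixed $\epsilon>0$, all sufficiently large $k$ satisfy $ch_k(G) \leq k(\chi(G)+\epsilon)$.
\end{theo}
This is~\cite[Theorem 1.1]{G}, used there to answer another question from~\cite{ERT}. It holds even with the fractional chromatic number; see~\cite{ATV} and the short proof in~\cite{XZ2}. Its original proof is already brief, and we include it only as a by-product, without claiming a simplification.

\section{Multiple colorings of $2$-choosable graphs}

In this section we prove theorem~\ref{main}. View $\Theta_{2,2,2p}$ as a path $P=z_0-z_1-\cdots-z_{2p}$ together with two vertices $u$ and $v$, each adjacent to both ends of $P$. Call $z_0,z_2,\ldots,z_{2p}$ {\em even}, and call all the other vertices, including $u$ and $v$, {\em odd}. Every edge joins an even vertex to an odd one.

Suppose that each even vertex picks a color from its list. An odd vertex is {\em safe} if deleting the picks of its two neighbors from its list removes at most one color. This happens when the two picks are equal, and also when one of them is not in its list.
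\begin{lemma}
\label{round}
If all the lists of $\Theta_{2,2,2p}$ have the same size $a \geq 1$, then the even vertices can pick colors so that every odd vertex is safe.
\end{lemma}
{\bf Proof}\,
Number the colors of each list on $P$ from $1$ to $a$, proceeding along the path: a color shared with the preceding list keeps its number, and the other colors get the unused numbers. If an even vertex picks its $i$th color, then a neighbor on $P$ can lose only its own $i$th color to this pick. Hence an odd vertex of $P$ is safe whenever its two neighbors pick the same number.

If some number denotes the same color throughout $P$, let all the even vertices pick that color, and we are done. Otherwise, for each $i$ there is an edge $zw$ of $P$, with $z$ even and $w$ odd, whose ends have different $i$th colors. By the numbering rule, the $i$th color of $z$ is not in $S(w)$. The vertex $w$ cuts $P$ into two parts. Let the even vertices in the part containing $z$ pick number $i$, and let those in the other part pick any one common number. Then all the odd vertices of $P$, including $w$, are safe. We have shown:
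\begin{quote}
For each $i$, the odd vertices of $P$ can be kept safe while one end of $P$ picks its $i$th color, denoted $c_i$, and the other end picks any color we wish from its list, denoted $T_i$.
\end{quote}

It remains to protect $u$ and $v$. If $c_i \in T_i$ for some $i$, let both ends pick $c_i$. So assume that $c_i \not\in T_i$ for all $i$. Then $c_1,\ldots,c_a$ are distinct. Indeed, if $c_i$ and $c_j$, $i \neq j$, come from the same end, they have different numbers in one list, and if they come from opposite ends, then $c_j \in T_i$.

If $S(u)=S(v)$, take any $i$. If not, then $|S(u) \cap S(v)|<a$, so we can take $i$ with $c_i \not\in S(u) \cap S(v)$, say $c_i \not\in S(v)$. In either case we only have to make $u$ safe. If $c_i \not\in S(u)$, any pick from $T_i$ will do. If $c_i \in S(u)$, then $S(u)$ and $T_i$ are different sets of the same size, and we pick a color from $T_i-S(u)$. $\Box$

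\medskip
\noindent
{\bf Proof of Theorem~\ref{main}}\,
Components can be colored separately. A vertex of degree $1$ can be colored last, since its neighbor excludes at most $m$ of its $2m$ colors. Moreover, $K_1$ and $C_{2p+2}$ are subgraphs of $\Theta_{2,2,2p}$. By theorem~\ref{core}, it is therefore enough to color $\Theta_{2,2,2p}$ from lists of size $2m$.

Perform the following round $m$ times. Apply lemma~\ref{round} to the current lists. Each even vertex $z$ moves its pick from its list into $C(z)$, which is initially empty. Each odd vertex deletes from its list the one color picked by a neighbor, or an arbitrary color if its list contains no such pick. Every list shrinks by exactly one, so the lemma applies again in the next round.

After $m$ rounds, every even vertex has collected $m$ colors. Every odd vertex $w$ has $m$ colors left, none of which was collected by a neighbor, and we let these form $C(w)$. $\Box$

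\medskip
The number of rounds need not be half the size of the lists. The same proof shows that, for any bipartition of a $2$-choosable graph and any lists of size $s+t$, one can choose $s$ colors at each vertex of one side and $t$ colors at each vertex of the other, with adjacent vertices getting disjoint sets.

\section{Two bounds on the $k$th choice number}

In this section we prove theorems~\ref{bound} and~\ref{large}. As in~\cite{A1,G}, colors are sent to random vertex classes. Repairing the few failures of such an assignment is a standard device, usually carried out with a reserve of colors (see, e.g.,~\cite{K}). We make the repairs during the process, so no reserve is needed. Write $x^+=\max(x,0)$.
\begin{lemma}
\label{gifts}
Let $G$ have $n$ vertices and chromatic number $r$, let $a \geq 0$ be an integer, and let $X$ have the binomial distribution $B(a,1/r)$. Then
$$
ch_k(G) \leq a+1+nE((k-X)^+).
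$$
\end{lemma}
{\bf Proof}\,
Partition the vertices into stable sets $V_1,\ldots,V_r$. Put $d=\lfloor nE((k-X)^+) \rfloor$, and take lists of size $a+1+d$. We hand out the colors in a fixed order, each as a gift or by a lottery. A vertex is {\em needy} if it has entered at least $a$ lotteries and holds fewer than $k$ colors. The rule for a color $c$ is as follows.
\begin{enumerate}
\item
If $c$ is in the list of some needy vertex, one such vertex receives $c$ as a {\em gift}, and no other vertex receives it.
\item
Otherwise, all the vertices whose lists contain $c$ enter a {\em lottery}. An index $i$ is drawn uniformly from $\{1,\ldots,r\}$, independently of the past, and the entrants in $V_i$ receive $c$.
\end{enumerate}
In both cases the vertices receiving $c$ form a stable set.

Let $X_v$ count the wins of $v$ in its first $a$ lotteries; if it enters fewer than $a$, add imaginary ones at the end. Each is won with probability $1/r$ regardless of the past, so $X_v$ is distributed as $X$. The vertex $v$ receives gifts only while it is needy, so it receives at most $(k-X_v)^+$ of them. Summing over $v$ and taking expectations, we find an outcome with at most $d$ gifts in total.

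In this outcome every vertex enters at least $a+1$ lotteries. A needy vertex never enters a lottery, so every vertex already holds at least $k$ colors when it enters its last one. $\Box$

\medskip
\noindent
{\bf Proof of Theorem~\ref{bound}}\,
If $r=1$ then $ch_k(G)=k$, so let $r \geq 2$. Take $a=\lceil 2r(k-1+\log(n/r)) \rceil$. Since $j^+ \leq 2^{j-1}$ for every integer $j$,
$$
nE((k-X)^+) \leq n2^{k-1}E(2^{-X}) = n2^{k-1}(1-\frac{1}{2r})^a
\leq ne^{k-1-a/(2r)} \leq r.
$$
By lemma~\ref{gifts},
$$
ch_k(G) \leq a+1+r \leq 2r(k+\log \frac{n}{r})+2-r \leq 2r(k+\log \frac{n}{r}). \quad \Box
$$

\noindent
{\bf Proof of Theorem~\ref{large}}\,
Put $r=\chi(G)$ and $a=\lceil k(r+\epsilon/2) \rceil$. By the weak law of large numbers, $Pr(X<k) \rightarrow 0$ as $k \rightarrow \infty$. Lemma~\ref{gifts} gives
$$
ch_k(G) \leq a+1+nk\,Pr(X<k) = k(r+\epsilon/2)+o(k). \quad \Box
$$

\end{document}
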